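# A simpler proof of the $n^{-2/5}$ rate for two-component mixtures of symmetric log-concave densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balabdaoui and Doss estimate the component density of a two-component location mixture by symmetric log-concave maximum likelihood, with the mixture parameters replaced by $\sqrt n$-consistent estimators. Their main theorem gives the rate $n^{-2/5}$ in $L_1$. We give a new proof. One short comparison of likelihoods replaces their boundedness, consistency and rate arguments. It proves the theorem unless the component falls very steeply. For steep components, such as the uniform density, the original argument has a gap. We cover these with a single perturbation of the estimator, so the theorem holds with no additional assumption.

## 1 Introduction

Suppose that $X_1,\dots,X_n$ are independent with density
$$g^0(x)=\pi^0f^0(x-u_1^0)+(1-\pi^0)f^0(x-u_2^0),$$
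where $f^0$ is symmetric about zero, $\pi^0\in(0,1)\setminus\{1/2\}$ and $u_1^0\ne u_2^0$. Bordes et al. (2006) and Hunter et al. (2007) showed that this model is identifiable. The latter authors also gave $\sqrt n$-consistent estimators of the three parameters, under regularity conditions.

Balabdaoui and Doss (2018), called BD below, take $f^0$ to be log-concave and maximize the likelihood with such estimators plugged in. Their Theorem 4.1 states that both $f^0$ and $g^0$ are then estimated at the rate $n^{-2/5}$ in $L_1$. (We refer throughout to the arXiv version.) They first obtain consistency from Glivenko–Cantelli results, a boundedness theorem and Gaussian smoothing, and then run a peeling argument in the Hellinger distance. We know of no other proof. Without mixing, the Hellinger rate $n^{-2/5}$ is due to Doss and Wellner (2016). Laha (2019) obtained it for an unknown centre of symmetry, assuming finite Fisher information.

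Our proof has two parts.

- The first is the simplification. An elementary envelope confines the estimator to a class of known entropy, so no preliminary consistency theory is needed. One inequality then gives consistency and a Hellinger rate together.
- The second is longer and has no counterpart in BD. It treats the densities for which the Hellinger rate is slower than $n^{-2/5}$, which their argument does not reach (Remark 4.1).

We use no result of BD. The only substantial external inputs are the entropy bound of Doss and Wellner (2016) and a standard maximal inequality, of the kind BD also use.

Several ideas are borrowed. The comparison density with a flat top comes from BD, and the inversion series from Bordes et al. (2006). Averaging two densities in the likelihood ratio goes back to Birgé and Massart (1993). Perturbation at the knots follows Dümbgen and Rufibach (2009). The second part resembles the hole-filling method of Widman (1971), with the radius chosen as in the rising sun lemma.

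Section 2 describes the estimator, Section 3 gives the Hellinger bound, and Section 4 states the main theorem. Section 5 concludes, and the proofs are in the Appendix.

## 2 The model and estimation via maximum likelihood

Let $\mathcal{SLC}_1$ be the class of even, upper semicontinuous, log-concave densities, and assume $f=f^0=e^\psi\in\mathcal{SLC}_1$. By relabelling and reflecting, we may take $\pi^0<1/2$ and $u_1^0<u_2^0$. Given estimators $\check\pi,\check u_1,\check u_2$, put
$$\mathrm{err}_n=\max\{|\check\pi-\pi^0|,\,|\check u_1-u_1^0|,\,|\check u_2-u_2^0|\},\qquad T\phi=\check\pi\phi(\cdot-\check u_1)+(1-\check\pi)\phi(\cdot-\check u_2).$$
Write $\mathbb G_n$ for the empirical measure, $G^0$ for the true law, and $\nu_n=\mathbb G_n-G^0$. The MLE $\hat f=e^{\hat\psi}$ is any maximizer of $\ell_n(\phi)=\mathbb G_n\log T\phi$ over $\mathcal{SLC}_1$, and $\hat g=T\hat f$.

Once the sample is fixed, we move the origin to $\check u_2$. With $a=\check u_2-\check u_1$, $q_0=1-\check\pi$ and $q_1=\check\pi$, we then have $T\phi(x)=q_0\phi(x)+q_1\phi(x+a)$. Define
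$$p_j(x)=\frac{q_j\hat f(x+ja)}{\hat g(x)},\qquad K\phi(x)=p_0(x)\phi(x)+p_1(x)\phi(x+a).$$
By log-concavity, $p_1$ is monotone on $\{\hat g>0\}$. We extend it monotonically to $\mathbb R$, keeping $p_0=1-p_1$.

**Proposition 2.1.** *Almost surely for $n\ge3$, a maximizer exists, and $\hat\psi$ is piecewise linear with finitely many knots (counting the ends of its domain). If $\Delta$ is even, bounded, Lipschitz, and convex between consecutive knots, then*
$$\int \hat g\,K\Delta\le\mathbb G_nK\Delta. \tag{1}$$

The next result inverts $T$. Its constant depends only on a lower bound for $1/2-\check\pi>0$, and we read $0/0$ as $0$.

**Proposition 2.2.** *Let $\rho$ be even, bounded and nonincreasing on $[0,\infty)$, and let $\phi$ be even with $|\phi|\le\rho$. If $A$ is countable and $A=-A=A+a$, then*
$$\sum_{x\in A}\frac{\phi^2}{\rho}(x)\le C\sum_{x\in A}\frac{(T\phi)^2}{T\rho}(x).$$
*The same holds with integrals over $\mathbb R$ in place of sums.*

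## 3 Consistency

Put $h(\phi_1,\phi_2)=\|\sqrt{\phi_1}-\sqrt{\phi_2}\|_2$ and $\varepsilon_n=n^{-2/5}$. Define
$$f_\delta(x)=f\big((|x|-\delta)_+\big),\qquad \beta(\delta)=h(f_{2\delta},f).$$

**Proposition 3.1.** *Let $\delta_n\to0$ and $\eta>0$. There is a constant $C$ such that, for large $n$ and outside an event of probability $\eta$, the bound $\mathrm{err}_n\le\delta_n$ implies $1/C\le\hat f(0)\le C$ and*
$$h(\hat f,f)+h(\hat g,g^0)\le C\{\varepsilon_n+\delta_n+\beta(\delta_n)\}.$$

Since $\beta(\delta)^2\le\int(f_{2\delta}-f)=4\delta f(0)$, both MLEs are Hellinger consistent whenever $\mathrm{err}_n=o_p(1)$.

## 4 Rates of convergence

If $\mathrm{err}_n=O_p(n^{-1/2})$ and $\beta(\delta)=O(\delta^{4/5})$, Proposition 3.1 already gives the rate $n^{-2/5}$, in the Hellinger distance and hence in $L_1$. This covers every $f$ with finite Fisher information, since then $\beta(\delta)=O(\delta)$. The general case needs something more.

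**Remark 4.1.** BD use a comparison density $\tilde g_n$ and an inequality that holds only at Hellinger distances from $\tilde g_n$ exceeding a multiple of $h(\tilde g_n,g^0)$. They apply it down to distances of order $n^{-2/5}$, having bounded only $\|\tilde g_n-g^0\|_1$.

No choice of $\tilde g_n$ repairs this step. Let $f$ be uniform on $[-1,1]$, $\check\pi=\pi^0$, and $\check u_j=u_j^0+\delta$ with $\delta=n^{-1/2}$. For $0<y<2\delta$, put $x_+=u_2^0+1+y$ and $x_-=u_1^0-1+2\delta-y$. Every $\phi\in\mathcal{SLC}_1$ satisfies
$$T\phi(x_+)\ge(1-\pi^0)\,\phi(1+y-\delta)\ge(1-\pi^0)\,T\phi(x_-),$$
whereas $g^0(x_+)=0$ and $g^0(x_-)\ge\pi^0/2$. Thus $h(T\phi,g^0)\ge cn^{-1/4}$ for every $\phi$, including $\hat f$.

The excess Hellinger error arises near the steep edges of $f$ and their translates by multiples of $a$. We shall apply (1) to $\hat\psi-\psi$, cut off near these points. The cutoff must preserve convexity, and the following operator does so.

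**Proposition 4.1.** *For a Lipschitz function $\phi$ on $[0,1]$, let*
$$\mathcal L\phi(y)=y\phi(y)+2\int_y^1\phi-(1-y)\phi(1).$$

*(i) $\mathcal L\phi$ is convex wherever $\phi$ is. It has the value and slope of $\phi$ at $1$, and slope $\phi(1)-\phi(0)$ at $0$.*

*(ii) If $\rho\ge0$ is nondecreasing, then $\int_0^1\rho\,\phi\,\mathcal L\phi\ge-\frac38\rho(1)\phi(1)^2$.*

We can now state the theorem of BD.

**Theorem 4.1.** *For every $f^0\in\mathcal{SLC}_1$, if $\mathrm{err}_n=O_p(n^{-1/2})$, then*
$$\|\hat f-f^0\|_1=O_p(n^{-2/5})\quad\text{and}\quad\|\hat g-g^0\|_1=O_p(n^{-2/5}).$$

## 5 Conclusions

Consistency and the Hellinger rate follow from the same likelihood comparison. For steep components, the error in the estimated shifts can slow the Hellinger rate, but its effect is too localized to slow the $L_1$ rate. Our constants depend on the true mixture, and we have not considered more than two components.

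## A Appendix

### A.1 Main proofs

**Proof of Proposition 2.1.** Let $Z=\{\pm(X_i-\check u_j)\}$. Given $\phi$ with $\ell_n(\phi)>-\infty$, interpolate $\log\phi$ linearly between the points of $Z$ where it is finite, and put $-\infty$ beyond them. This gives an even log-concave minorant with the same $\ell_n$. Unless it equals $\phi$, normalizing it increases $\ell_n$. Hence every maximizer has the stated form.

By Lemma A.1(ii),
$$\ell_n(\phi)\le\log\phi(0)+1-2\phi(0)\,\mathbb G_n\min_j|x-\check u_j|. \tag{2}$$
So the values on $Z$ stay bounded along a maximizing sequence. Interpolating a subsequential limit of these values gives a function of integral at most one, and hence a maximizer.

Finally, $\hat\psi-\theta\Delta$ is concave for small $\theta>0$. Differentiating $\ell_n(\hat fe^{-\theta\Delta}/\int\hat fe^{-\theta\Delta})$ at $\theta=0$ gives (1), because $\int\hat f\Delta=\int\hat gK\Delta$. ∎

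**Proof of Proposition 2.2.** With $\theta=q_1/q_0<1$, we have $q_0\phi(x)=\sum_{k\ge0}(-\theta)^kT\phi(x+ka)$. For $x\ge0$ we also have $T\rho(x+ka)\le\rho(x)$. Cauchy–Schwarz gives
$$\frac{\phi^2}{\rho}(x)\le C\sum_{k\ge0}\theta^k\frac{(T\phi)^2}{T\rho}(x+ka).$$
Sum or integrate over $x\ge0$, and use symmetry. ∎

**Proof of Proposition 3.1.** Write $\delta=\delta_n$ and $\beta_*=\delta+\beta(\delta)$. Let $\tilde f=f_\delta/\int f_\delta$ and $\tilde g=T\tilde f$. For $|s|\le\delta$ we have $f\le f_\delta(\cdot-s)\le f_{2\delta}$. Together with the convexity of $h^2$, this gives
$$\tilde g\ge g^0/2,\qquad h(\tilde g,g^0)+h(\tilde f,f)\le C\beta_*.$$
In particular $\ell_n(\hat f)\ge\mathbb G_n\log g^0-\log2$. The law of large numbers and (2) now give $\log\hat f(0)-c\hat f(0)\ge-C$, with probability tending to one. This bounds $\hat f(0)$ on both sides.

Put $\bar g=(\hat g+\tilde g)/2$ and $H=h(\bar g,\tilde g)$. Concavity of the logarithm gives $\mathbb G_n\log\sqrt{\bar g/\tilde g}\ge0$. On the other hand, $\log x\le x-1$ gives
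$$G^0\log\sqrt{\bar g/\tilde g}\le-\frac{H^2}2+\int_{\tilde g>0}\big(\sqrt{\bar g}-\sqrt{\tilde g}\big)\frac{g^0-\tilde g}{\sqrt{\tilde g}}\le-\frac{H^2}2+CH\beta_*.$$
Apply Lemma A.2(i), with $B=\mathbb R$ and $\Gamma(\xi)=\max(|\xi|/\sqrt2,1/2)$, to $\sqrt{\bar g/g^0}$ and to $\sqrt{\tilde g/g^0}$. We obtain
$$H^2/2\le CH\beta_*+C\varepsilon_n(H+\beta_*+\varepsilon_n).$$
Hence $h(\hat g,\tilde g)\le4H\le C(\varepsilon_n+\beta_*)$. Proposition 2.2, with $\phi=\hat f-\tilde f$ and $\rho=\hat f+\tilde f$, gives $h(\hat f,\tilde f)\le Ch(\hat g,\tilde g)$. The triangle inequality finishes the proof. ∎

**Proof of Proposition 4.1.** Part (i) follows from $(\mathcal L\phi)'=y\phi'-\phi+\phi(1)$ and $(\mathcal L\phi)''=y\phi''$. For (ii), it suffices to take $\rho=1_{[s,1]}$. With $c=\phi(1)$ and $W=\int_s^1\phi$,
$$\int_s^1\phi\,\mathcal L\phi=\int_s^1y(\phi^2+c\phi)\,dy+W^2-cW\ge-\frac{c^2}8-\frac{c^2}4.\qquad∎$$

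**Proof of Theorem 4.1.** Fix $\eta>0$, and let $\delta=c_0n^{-1/2}$ with $c_0$ large. We work on an event of probability at least $1-\eta$ on which $\mathrm{err}_n\le\delta$ and the bounds of Proposition 3.1 and Lemma A.2 hold. Since $\|\hat g-g^0\|_1\le\|\hat f-f\|_1+C\delta$, it is enough to prove $\|\hat f-f\|_1\le C\varepsilon_n$.

A large constant $M$ will be fixed in Step 4. Constants $C$ do not depend on $M$, but constants $C_M$ and terms $o(1)$ may. All are uniform on our event.

*Step 1: locating the edge.* Let $\bar F$ and $\lambda$ be the survival function and hazard rate of $f$, and put $\zeta=n^{-9/20}$. By Lemma A.1, there is a $t>0$ with $\bar F(t)/\lambda(t)=\zeta^2$. Set $\mu=\bar F(t)$ and $\Lambda=\lambda(t)$. Then
$$\mu=\zeta\sqrt{f(t)}\le C\zeta,\qquad \Lambda=\mu/\zeta^2,\qquad \delta\Lambda\le Cn^{-1/20},$$
and $|\psi'|\le\Lambda$ on $[-t,t]$. Bound the integrand of $\beta(\delta)^2$ by $(f_{2\delta}-f)\log(f_{2\delta}/f)$ on $[-t,t]$, and by $f_{2\delta}-f$ elsewhere. This gives
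$$\beta(\delta)^2\le C\delta^2\Lambda+C\delta f(t)\le Cn^{-1/20}\mu.$$
If $\mu\le n^{-3/4}$, Proposition 3.1 completes the proof. From now on we assume $\mu>n^{-3/4}$, so that
$$h^2(\hat f,f)+h^2(\hat g,g^0)=o(\mu),\qquad f(t)\ge n^{-3/5},\qquad\Lambda\ge n^{3/20}. \tag{3}$$
If this case occurs for infinitely many $n$, then $\lambda$ is unbounded. So $\bar F$ decays faster than any exponential, and $t=o(\log n)$.

Put $v=\hat\psi-\psi$ on $[-t,t]$ and $v=0$ elsewhere. We claim that $\sup|v|=o(1)$. Fix $\theta\in(0,1/8)$, let $x\in[0,t]$, and set $\ell=\theta/\lambda(x)$. Since $\bar F(x+4\ell)\ge\bar F(x)/2$, we have $|\psi'|\le2\lambda(x)$ on $[x-2\ell,x+4\ell]$. There, $|\psi-\psi(x)|\le8\theta$. Each of the three intervals in Lemma A.3 therefore has $f$-mass at least $\theta\mu/3$. By (3), each contains a point where $|\hat\psi-\psi|\le\theta$. That lemma, applied to $\hat\psi-\psi(x)$, gives $|v(x)|\le45\theta$ and proves the claim.

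By (3) we also have $\int_t^\infty\hat f\sim\mu$, so the hazard rate of $\hat f$ at $t$ is $(1+o(1))\Lambda$. Lemma A.1(ii) and the concavity of $\psi$ give
$$(f+\hat f)(t+y)\le Ce^{-\Lambda y/2}\ \ (y\ge0),\qquad|\psi'(x)|\le\frac{\log n}{t-|x|}\ \ (|x|<t). \tag{4}$$

*Step 2: choosing a radius.* Let $d(x)$ be the distance from $x$ to $S=\{-t,t\}+a\mathbb Z$. This function is even and $a$-periodic. Define
$$N_\phi(s)^2=\sum_{d(x)=s}\hat f\phi^2,\qquad\kappa(s)=\sum_{d(x)=s}\hat g\,(Kv)^2,\qquad E(s)=\int_s^\infty\kappa=\int_{d>s}\hat g\,(Kv)^2.$$
Jensen's inequality, and Proposition 2.2 applied to $\hat fv$ with $\rho=\hat f$, give respectively
$$\sum_{d(x)=s}\hat g\,(K\phi)^2\le N_\phi(s)^2,\qquad N_v(s)^2\le C\kappa(s). \tag{5}$$
By (3), $E(0)\le\int\hat fv^2\le\mu$.

Put $\alpha=0.98$, $\Phi(s)=s^\alpha E(s)$ and $\Phi^*(s)=\max_{[0,s]}\Phi$. Cauchy–Schwarz on dyadic intervals yields
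$$\int_0^sN_v\le C\{s^{1-\alpha}\Phi^*(s)\}^{1/2}. \tag{6}$$
Since $\hat f$ is a bounded unimodal density, $\sum_{d(x)=s}\hat f\le C$. Hence
$$\|\hat f-f\|_1\le C\int\hat f|v|+C\mu\le C\int_0^aN_v+C\zeta\le C\sqrt{\max\Phi}+C\zeta.$$
It remains to prove $\max\Phi\le C_M\varepsilon_n^2$, and we may assume $\max\Phi>n^{-0.8}$.

Call $R$ a *record* if $\Phi(R)=\Phi^*(R)\ge n^{-0.85}$ and $R$ is at most the first maximizer of $\Phi$. As a function of $\log s$, $\log\Phi^*(s)$ is $\alpha$-Lipschitz, and it is locally constant where $\Phi<\Phi^*$. So the records have $dR/R$-measure at least $0.05\log n$.

Each of the following conditions fails only on a set of $dR/R$-measure $o(\log n)$.

- (a) Neither of the two gaps between consecutive points of $S$ lies in $[R/M,R\log^2n]$.
- (b) No point of $S\cap[-t,t]$ has its nearest knot at a distance in $[R/M,MR]$.
- (c) The variation of $p_1$ over $\{R/M\le d\le R\}$ is at most $M^{-2}$.

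For (b), use $t=o(\log n)$. For (c), $p_1$ has total variation at most one, so Fubini's theorem and Markov's inequality bound the measure by $M^2\log M$.

Choose a record $R$ satisfying (a)–(c) at which $E'=-\kappa$, and write $E_R=E(R)$. Since $\Phi'(R)\ge0$ and $R\ge1/n$, we have
$$R\kappa(R)\le E_R,\qquad RE_R\ge n^{-0.87}=n^{0.03}\zeta^2,\qquad R\Lambda\ge RE_R/\zeta^2\ge n^{0.03}. \tag{7}$$
Also $\max\Phi\le a^\alpha E_R$, so it suffices to prove $E_R\le C_M\varepsilon_n^2$. Using (6), pick $r\in[R/M,2R/M]$ with $rN_v(r)\le C\sqrt{RE_R}$. Since $R$ is a record, $E(r)\le M^\alpha E_R$.

*Step 3: the perturbation.* Since $E_R>0$, the larger gap of $S$ exceeds $R$. By (a), the components of $\{d<R\}$, which we call *blocks*, are therefore at least $\frac12R\log^2n$ apart. Each block consists of a central *core*, where $d\le r$, and two *flanks*. The core has length at most $3r$. We parametrize each flank by $y=(d-r)/(R-r)\in[0,1]$.

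Only the $o(\log n)$ blocks meeting $[-t,t]$ need attention, since $v$ vanishes on the others. Two *edge* blocks contain $\pm t$, and the rest are *interior*. By (4), $f$ and $\hat f$ are constant up to a factor $1+o(1)$ within distance $MR$ of an interior block.

Call one of these blocks *flexible* if there is a knot in the interior of its core, and *rigid* otherwise. By (b), a rigid block has no knot within distance $MR$ of its points of $S$. The edge blocks are flexible. Otherwise $\hat\psi$ would be linear on $[t-R,t+R]$, giving $\hat f(t+R)=\hat f(t)^2/\hat f(t-R)\ge n^{-2}$, contrary to (4) and (7).

Define $\Delta=v$ outside the flexible blocks, and $\Delta=\mathcal Lv$ on their flanks. In the core of a flexible block, choose a knot. Extend to it the tangent lines of $\Delta$ at the two adjacent flank ends, give $\Delta$ the larger of the two values there, and interpolate linearly. Finally, average $\Delta(x)$ and $\Delta(-x)$, which changes only the cores.

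On $[-t,t]$, $v$ is convex between knots. By Proposition 4.1(i), $\Delta$ is convex between knots, and it is Lipschitz with compact support. Put $z=1-e^{-v}$ and $g=T(\hat fe^{-v})=\hat g(1-Kz)$. Then (1) becomes
$$\int\hat g\,K\Delta\,Kz\le\int(g^0-g)K\Delta+\nu_nK\Delta. \tag{8}$$

We record the size of $\Delta$. Write $\Delta=\omega v+b$, where $\omega$ equals $0$ on cores, $y$ on flanks, and $1$ elsewhere. Put $\sigma=\sqrt{\hat f}\,|v|$. For a rigid block $Q$, let $m_Q=\sup_Q\sigma$. For a flexible block, let $m_Q$ be the sum over its two flanks of
$$\int_0^1\sigma\,dy+\sigma|_{y=1}+\frac rR\,\sigma|_{y=0}.$$
Then
$$\sum_{\text{flexible}}m_Q^2\le\frac{CE_R}R,\qquad\sum_{\text{rigid}}m_Q^2\le\frac C{MR}\int_{d>R}\hat fv^2\le\frac{CE_R}{MR}. \tag{9}$$
The first bound follows from Minkowski's inequality, (5)–(7) and the choice of $r$. The second is Lemma A.3, applied to the convex function $v$ with $\ell=MR/5$.

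Let $w(x)=f(\min(|x|,t))$. Thus $\hat f\le Cw$ everywhere, and $\hat f\sim w$ on $[-t,t]$. For each block,
$$\sup_Q\sqrt w\,|b|+\int_Q\sqrt w\,|b'|\le Cm_Q. \tag{10}$$
To see this, note that on a rigid block $b=(1-\omega)v$ with $v$ convex. On a flexible block, $b=2\int_y^1v-(1-y)v(1)$ on the flanks, and $b$ has at most three linear pieces on the core. The weight $w$ is nearly constant on interior blocks. On an edge block it is nonincreasing in $|x|$, and $v=0$ on the flank beyond $\pm t$. These facts give (10). In particular,
$$N_b^2\le CE_R/R,\qquad\int_{d>r}w(v^2+\Delta^2)\le CM^\alpha E_R. \tag{11}$$

*Step 4: the left side of (8) is at least $E_R/2$.* On $\{d\ge R\}$ we have $\Delta=v$ and $z=(1+o(1))v$. By (5), this set contributes $(1+o(1))E_R$.

On the cores, $\Delta=b$. By (6) and (11), their contribution is at most $\int_0^rN_bN_z\le CM^{-0.01}E_R$ in absolute value.

On each flank, freeze $p_1$ at its value $p_1^*$ farthest from $1/2$, and let $K_*$ be the resulting version of $K$. It commutes with $\mathcal L$, because translation by $a$ preserves flanks and the coordinate $y$. By (c), $(p_1-p_1^*)^2\le4M^{-2}p_0p_1$, so
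$$(K\phi-K_*\phi)^2\le4M^{-2}K(\phi^2).$$
Let $\bar v$ be $v$ set to zero on the rigid blocks, and put $V=K_*\bar v$. On the flanks, $\Delta-\mathcal L\bar v=v-\bar v$. In the $L_2(\hat g)$ norm over the flanks, (9) and (11) therefore give
$$\|Kz-V\|+\|K\Delta-\mathcal LV\|\le C\sqrt{E_R/M},\qquad\|V\|+\|\mathcal LV\|\le C\sqrt{M^\alpha E_R}.$$
So the flanks contribute $\int\hat gV\mathcal LV+O(M^{-0.01}E_R)$. The same comparison at $d=R$, using (5), (7) and (9), gives
$$R\sum_{d(x)=R}\hat gV^2\le(1+CM^{-1/2})E_R.$$

Consider a flank on which $V\not\equiv0$, so that $\hat g\ge cf(t)$ there. Each of the two terms of $\hat g$ is nearly constant (interior block), nondecreasing in $y$ (edge block), or $o(f(t))$ by (4) (beyond $\pm t$). Hence $\hat g$ is $1+o(1)$ times a nondecreasing function of $y$. Proposition 4.1(ii) yields
$$\int\hat gV\mathcal LV\ge-\big(\tfrac38+CM^{-1/2}+o(1)\big)E_R.$$
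Altogether, the left side of (8) is at least $(\frac58-CM^{-0.01}-o(1))E_R$. We fix $M$ so that this exceeds $E_R/2$ for large $n$.

*Step 5: the right side of (8).* We bound three terms. By (7), any term of order $\zeta\sqrt{E_R\log n/R}$ is $o(E_R)$.

First consider the bias. Write $(g^0-g)(x)=e_0(x)+e_1(x+a)$, where
$$e_k=q_k^0f(\cdot+s_k)-q_k\hat fe^{-v},\qquad |s_k|\le\delta,\quad|q_k^0-q_k|\le\delta.$$
Put $D=(|e_0|+|e_1|)/\sqrt w$. The function $\hat fe^{-v}$ equals $f$ on $[-t,t]$ and has mass $O(\mu)$ elsewhere. Moreover $f(\cdot+s_k)\le2w$, and $\sqrt f$ is integrable and of bounded variation. Hence
$$\int D\le C\delta+C\mu/\sqrt{f(t)}\le C\zeta.$$
By (4) and (7), $D\le\zeta/r$ on $\{d>r\}$, so $\int_{d>r}D^2\le C\zeta^2/r$.

For $j,k\in\{0,1\}$ we have $p_j(x)w(x+ka)\le Cw(x+ja)$. Indeed, either $|x+ka|\le t$, in which case $\hat g(x)\ge cw(x+ka)$, or $w(x+ka)$ is the minimum of $w$. Using $p_j\le\sqrt{p_j}$, splitting at $d=r$, and applying (9)–(11), we get
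$$\Big|\int(g^0-g)K\Delta\Big|\le C\zeta\sup_{d\le r}\sqrt w\,|b|+\frac{C\zeta}{\sqrt r}\Big(\int_{d>r}w\Delta^2\Big)^{1/2}\le C_M\zeta\sqrt{E_R/R}=o(E_R).$$

Next consider $\nu_nKb$. We have $Kb=-\int_0^\infty b'(s)K1_{\{|\cdot|>s\}}\,ds$, and $K1_{\{|\cdot|>s\}}$ is the sum of the four functions $\phi=p_j1_{\{\pm(x+ja)>s\}}$. Their upper level sets are intervals. By Lemma A.1(i) and (3),
$$G^0\phi\le2\int_s^\infty\hat f+2h^2(\hat g,g^0)\le Cw(s).$$
Lemma A.2(ii), (9) and (10) give
$$|\nu_nKb|\le C\zeta\sum_Qm_Q\le C\zeta\sqrt{E_R\log n/R}=o(E_R).$$

Finally, $K(\omega v)=\omega Kv$ is the average over $s\in[r,R]$ of $\sum_j1_{B_j}p_jv(\cdot+ja)$, where $B_j=\{d>s,\ |x+ja|\le t\}$. Each $B_j$ is a union of $o(\log n)$ intervals, and $0<g^0\le2\hat g$ on it by (4). On $B_j$, the $j$th term equals $\log\Gamma(\xi)$, where
$$\log\Gamma(\xi)=\frac{\xi_1^2}{\max(\xi_1^2+\xi_2^2,1/2)}\Big[\log\frac{\xi_1^2}{\xi_3^2}\Big],\qquad(\xi_1^2,\xi_2^2,\xi_3^2)=\frac{(p_j\hat g,\ p_{1-j}\hat g,\ q_jf(\cdot+ja))}{g^0},$$
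and the brackets denote truncation to $[-1/2,1/2]$. This $\Gamma$ is at least $1/2$. It is Lipschitz, because the truncated logarithm has gradient $O(1/\xi_1)$ and the first factor is Lipschitz and at most $2\xi_1$. Lemma A.2(i) and (11) give
$$|\nu_nK(\omega v)|\le C_M\varepsilon_n\big(\sqrt{E_R}+\varepsilon_n\big).$$

Inequality (8) now reads $E_R/2\le C_M\varepsilon_n(\sqrt{E_R}+\varepsilon_n)+o(E_R)$. Therefore $E_R\le C_M\varepsilon_n^2$, as required. ∎

### A.2 Auxiliary results

**Lemma A.1.** *Let $\phi\in\mathcal{SLC}_1$ have survival function $\bar F$ and hazard rate $\lambda=\phi/\bar F$. On $\{x\ge0:\bar F(x)>0\}$:*

*(i) $\lambda$ is nondecreasing, $\lambda\ge2\phi(0)$, and $|(\log\phi)'|\le\lambda$;*

*(ii) $\phi(x+y)\le\phi(x)e^{1-\lambda(x)y}$ for $y\ge0$.*

**Proof.** In $1/\lambda(x)=\int_0^\infty\phi(x+y)/\phi(x)\,dy$, the integrand is nonincreasing in $x$ and at most $e^{-|(\log\phi)'(x)|y}$. This proves (i). If $\phi(x+y)=\phi(x)e^{-s}$, concavity gives $1/\lambda(x)\ge y(1-e^{-s})/s\ge y/(1+s)$, which is (ii). ∎

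For the next lemma, fix $L$ and a Lipschitz function $\Gamma:[0,\infty)^4\to[1/2,\infty)$. Let $\mathcal F$ consist of the functions $c\phi(\cdot-u)$ with $c\in[0,1]$, $|u|\le L$, $\phi\in\mathcal{SLC}_1$ and $1/L\le\phi(0)\le L$.

**Lemma A.2.** *For each $\eta>0$ there is a $C$ such that, for large $n$, the following hold with probability at least $1-\eta$.*

*(i) Let $f_1,\dots,f_4\in\mathcal F$, and let $B$ be a union of at most $\log n$ intervals. Put $\gamma=\Gamma(\sqrt{f_1/g^0},\dots,\sqrt{f_4/g^0})$ on $B$ and $\gamma=1$ elsewhere. For all such choices,*
$$|\nu_n\log\gamma|\le C\varepsilon_n\big(\|\gamma-1\|_{L_2(G^0)}+\varepsilon_n\big).$$

*(ii) Every $\phi:\mathbb R\to[0,1]$ whose upper level sets are intervals satisfies $|\nu_n\phi|\le n^{-9/20}\sqrt{G^0\phi+1/n}$.*

**Proof.** We use two published results.

- *Doss and Wellner (2016, Theorem 3.1).* The log-concave densities that are at most $M$ everywhere and at least $1/M$ on $[-1,1]$ have Hellinger bracketing entropy at most $C_M\epsilon^{-1/2}$.
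- *van der Vaart and Wellner (1996, Lemma 3.4.3).* Let $\|\phi\|_*^2=2G^0(e^{|\phi|}-1-|\phi|)$. Suppose $\|\phi\|_*\le\sigma$ on a class $\mathcal H$, and put $J=\int_0^\sigma\{1+\log N_{[\,]}(\epsilon,\mathcal H,\|\cdot\|_*)\}^{1/2}d\epsilon$. Then $\mathbb E^*\sup_{\mathcal H}|\nu_n\phi|\le Cn^{-1/2}J\{1+J/(\sigma^2\sqrt n)\}$.

The densities $\phi$ in the definition of $\mathcal F$ satisfy $\phi\ge2\phi(0)\bar F\ge1/(2L)$ on $[0,1/(4L)]$, by Lemma A.1(i). Their shifts therefore lie in finitely many affine images of a Doss–Wellner class. After discretizing $c$, we find that $\sqrt{\mathcal F}$ has $L_2(dx)$ bracketing entropy $O(\epsilon^{-1/2})$. Since $\Gamma$ is Lipschitz, the same bound holds in $L_2(G^0)$ for the functions $\gamma$ with $B=\mathbb R$. The brackets may be taken to be at least $1/2$.

To allow general $B$, take such a bracket, with upper function $\bar\gamma$. Divide $\mathbb R$ into $O(\epsilon^{-2}\log n)$ intervals of $(1+\bar\gamma^2)G^0$-mass at most $\epsilon^2/\log n$. Specify which of them contain the endpoints of $B$, and use the bracket $[1/2,1+\bar\gamma]$ on those. This adds $O(\log n\cdot\log(n/\epsilon))$ to the entropy.

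For $\gamma_1,\gamma_2\ge1/2$, the inequality $2(e^x-1-x)\le(e^x-1)^2$ on $[0,\infty)$ gives
$$\|\log\gamma_1-\log\gamma_2\|_*\le2\|\gamma_1-\gamma_2\|_{L_2(G^0)}.$$
Thus, on the subclass $\|\gamma-1\|_{L_2(G^0)}\le\sigma=2^k\varepsilon_n$, we have $J\le C(\sigma^{3/4}+\sigma\log n)$, and
$$\mathbb E^*\sup|\nu_n\log\gamma|\le C\varepsilon_n\sigma\big(2^{-k/4}+n^{-1/10}\log n\big).$$
The norms $\|\gamma-1\|_{L_2(G^0)}$ are bounded, so only $0\le k\le C\log n$ is needed. Divide by $\varepsilon_n\sigma$, sum over $k$, and apply Markov's inequality to obtain (i).

For (ii), apply Bernstein's inequality and a union bound to the intervals whose endpoints are $k/n$-quantiles of $G^0$. Every interval is sandwiched between two of these whose masses differ by at most $2/n$. Hence, with probability tending to one,
$$|\nu_n(I)|\le Cn^{-1/2}\log n\,\sqrt{G^0(I)+1/n}\quad\text{for all intervals }I.$$
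Integrate over the level sets of $\phi$ and use Jensen's inequality. ∎

**Lemma A.3.** *Let $\phi$ be convex or concave on $[x-2\ell,x+4\ell]$. If each of $x+\ell[-2,-1]$, $x+\ell[1,2]$ and $x+\ell[3,4]$ contains a point where $|\phi|\le\theta$, then $|\phi(x)|\le5\theta$.*

**Proof.** The chord through the first two points bounds $\phi(x)$ on one side. The line through the last two, whose slope is at most $2\theta/\ell$ in absolute value, bounds it on the other. ∎
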